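\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\XX}{\mathcal{X}}
\renewcommand{\epsilon}{\varepsilon}
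\numberwithin{equation}{section}

\title[Weil abscissae of free pro-$\CC$ groups]{Weil abscissae of free pro-$\CC$ groups \\ and of split extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Weil zeta function of a profinite group $G$ counts the absolutely irreducible representations of $G$ over finite fields. We determine its abscissa of convergence $a(G)$ for the free pro-$\CC$ groups of finite rank, where $\CC$ is any NE-formation containing the cyclic groups. Corob Cook, Kionke and Vannacci had obtained upper and lower bounds, assuming that $\CC$ contains a large alternating group. We also give exact formulas for all saturated NE-formations and for those with finitely many abelian simple members.

In addition, we prove the sharp inequality $a(K\rtimes Q)\le a(K)+a(Q)$, and we show that the known bound $a(G)\le a(H)+1-1/m$ for an open subgroup $H$ of index $m$ is attained for every $m$.
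\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a profinite group, and let $r^*(G,\F_q,n)$ be the number of its absolutely irreducible representations of dimension $n$ over $\F_q$. Corob Cook, Kionke and Vannacci \cite{CKV} encoded these numbers in the \emph{Weil zeta function}
\[
\zeta_G(s)=\exp\Bigl(\sum_{p}\sum_{n,j\ge1}\frac{r^*(G,\F_{p^j},n)}{j}\,p^{-snj}\,|\mathbb{P}^{n-1}(\F_{p^j})|\Bigr).
\]
They showed that $\zeta_G(\ell)^{-1}$, for large integers $\ell$, is the probability of generating the completed group ring of $G$ as a module with $\ell$ random elements. The abscissa of convergence $a(G)$ is finite precisely for the groups with uniformly bounded exponential representation growth (UBERG). It was computed in \cite{CKV} for free pro-$p$, pronilpotent and prosoluble groups. The later papers \cite{Kionke,JK} study it for abelian groups.

This article is mainly about free pro-$\CC$ groups. Throughout, $\CC$ is a non-trivial \emph{NE-formation}, that is, the class of all finite groups whose composition factors lie in a given non-empty set of simple groups. We write $F_r^{\CC}$ for the free pro-$\CC$ group of rank $r\ge2$. Suppose that $\CC$ contains all cyclic groups, that its alternating and classical members have bounded degree and dimension, and that the degree $c_0$ of its largest alternating group exceeds a large absolute constant. Then \cite[Theorem~D]{CKV} states that
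\begin{equation}\label{eq:old}
c_{\mathrm{space}}(r-1)+1\le a(F_r^{\CC})\le\max\{c_{\mathrm{space}}(r-1)+1,\ c_{\mathrm{time}}(r-1)+2\},
\end{equation}
where $c_{\mathrm{time}}\le c_{\mathrm{space}}$ are defined using the natural modules of the alternating and classical groups in $\CC$. For several particular classes the lower bound is shown there to be the true value.

We close the gap in \eqref{eq:old} and remove the hypothesis on $c_0$. The answer involves two kinds of invariants. The first is
\[
c(\CC)=\sup\Bigl\{\frac{\log|G|}{\log|V|}\ :\ G\in\CC,\ G\le\GL(V)\text{ irreducible}\Bigr\},
\]
where $V$ runs over the finite vector spaces. For soluble groups this is the constant $c_{sol}=2.2439\ldots$ of P\'alfy \cite{Palfy} and Wolf \cite{Wolf}. For the second, let $X$ be one of the Lie types in Table~\ref{tab}, and let $X(q)$ be the corresponding simple group, so that ${}^2\!A_l(q)=\mathrm{PSU}(l+1,q)$. We say that $X$ \emph{occurs} in $\CC$ if $X(q)\in\CC$ for infinitely many $q$. In that case $\delta_X\in[0,1]$ denotes the abscissa of convergence of $\sum_{q:\,X(q)\in\CC}q^{-s}$.

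\begin{table}[ht]
\[
\begin{array}{c|cccccc}
X&A_l&{}^2\!A_l&B_l&C_l&D_l&{}^2\!D_l\\
 &l\ge1&l=2,\ l\ge4&l\ge3&l\ge2&l\ge4&l\ge3\\ \hline
n_X&l+1&2l+2&2l+1&2l&2l&2l\\
u_X&1&2&1&1&1&1
\end{array}
\]
\[
\begin{array}{c|ccccccc}
X&G_2&{}^3\!D_4&F_4&E_6&{}^2\!E_6&E_7&E_8\\ \hline
n_X&7&24&26&27&54&56&248\\
u_X&1&3&1&1&2&1&1
\end{array}
\]
\caption{We put $d_X=\dim X+u_X$, where $\dim X$ is the dimension of the underlying simple algebraic group.}\label{tab}
\end{table}

\begin{thmABC}\label{thm:A}
Let $\CC$ be an NE-formation containing all cyclic groups, and let $r\ge2$. Then
\begin{equation}\label{eq:main}
a(F_r^{\CC})=1+\max\Bigl\{c(\CC)(r-1),\ \sup_X\frac{d_X(r-1)+\delta_X}{n_X}\Bigr\},
\end{equation}
where $X$ runs over the types occurring in $\CC$. The second entry is omitted if no type occurs.
\end{thmABC}

In the language of \cite{CKV}, the first entry is the space-like contribution (one field, all dimensions) and the second is the time-like one (one dimension, many fields). Either can dominate, and both inequalities in \eqref{eq:old} can be strict; see Example~\ref{ex:time}. For fixed $\CC$ the first entry dominates as soon as $r$ is large (Corollary~\ref{cor:larger}). In particular $c(\CC)=c_{\mathrm{space}}$ whenever \eqref{eq:old} holds for all $r$. In general, $c(\CC)$ can be computed one simple group at a time.

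\begin{thmABC}\label{thm:B}
Let $\CC$ contain all cyclic groups. If $\CC$ contains infinitely many alternating groups, then $c(\CC)=\infty$. Otherwise, let $c_0\ge4$ be maximal with $\Alt(c_0)\in\CC$, and put $\mu=(c_0!)^{1/(c_0-1)}$. Then
\[
c(\CC)=\max\Bigl\{\frac{\log(48\mu)}{\log9},\ \sup_{(L,W)}\frac{\log(\mu\,|N_{\GL(W)}(L)|)}{\log|W|}\Bigr\},
\]
where $W$ runs over the finite vector spaces over prime fields and $L$ over the irreducible quasisimple $\CC$-subgroups of $\GL(W)$.
\end{thmABC}

Next we drop the assumption on cyclic groups. Let $\pi$ be the set of primes $\ell$ with $C_\ell\in\CC$, and let $\Z_\pi=\prod_{\ell\in\pi}\Z_\ell$. We call $\CC$ \emph{saturated} if all its members are $\pi$-groups. Every subgroup-closed NE-formation has this property. Write $n_\pi$ for the $\pi$-part of $n$, and let $\gamma_\pi(r)$ be the abscissa of convergence of
\begin{equation}\label{eq:gamma}
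\sum_{q}\sum_{f}(q^f-1)_\pi^{\,r-1}\,(q-1)_\pi\;q^{f(1-s)-1},
\end{equation}
where $q$ runs over the prime powers and $f\ge1$ over the $\pi$-numbers.

\begin{thmABC}\label{thm:C}
Let $\CC$ be any non-trivial NE-formation, and let $r\ge2$.
\begin{enumerate}[(i)]
\item We have
\[
c(\CC)(r-1)+1\le a(F_r^{\CC})\le c(\CC)(r-1)+a(\Z_\pi).
\]
Hence $F_r^{\CC}$ has UBERG if and only if $c(\CC)<\infty$. If $\pi$ is finite, then $a(F_r^{\CC})=c(\CC)(r-1)+1$.
\item If $\CC$ is saturated, then $a(F_r^{\CC})$ is the maximum of $\gamma_\pi(r)$ and the right-hand side of \eqref{eq:main}. If moreover $2,3\in\pi$, then \eqref{eq:main} holds as it stands.
\end{enumerate}
\end{thmABC}

Theorem~\ref{thm:A} is a special case of (ii). For classes that are not saturated and have $a(\Z_\pi)>1$, we prove only the bounds in (i).

Finally, we turn to the general inequalities of \cite[Theorem~B]{CKV}. It is shown there that $a(K\rtimes Q)\le a(K)+a(Q)+1$, and that $a(G)\le a(H)+1-1/m$ if $H$ is open of index $m$ in $G$. The authors suggest that the second bound is not sharp. We show that it is sharp, and that the first can be improved.

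\begin{thmABC}\label{thm:D}
\leavevmode
\begin{enumerate}[(i)]
\item Every split extension of profinite groups satisfies $a(K\rtimes Q)\le a(K)+a(Q)$.
\item For every $m\ge1$ there is a procyclic group $A$ with an action of $C_m$ such that, for all integers $b\ge1$,
\[
a(A^b)=b\qquad\text{and}\qquad a(A^b\rtimes C_m)=b+1-\frac1m.
\]
In particular, equality holds in (i) for $A^b\times A^{b'}$.
\end{enumerate}
\end{thmABC}

The proof of \eqref{eq:old} uses the exponential bounds of Jaikin-Zapirain and Pyber \cite{JP} for the numbers of transitive and irreducible groups, and $c_0$ has to be large to absorb them. Our count loses only subexponential factors. It has two main ingredients. Subgroups of index $k$ in $\CC$-groups have normal $\CC$-subgroups of index quasi-polynomial in $k$ (Lemma~\ref{lem:radical}), and $\GL(W)$ has $|W|^{o(1)}$ conjugacy classes of quasiprimitive subgroups (Proposition~\ref{prop:count}). The second statement is in the line of the enumerations of primitive groups in \cite{PS,JP}. Jezernik \cite{Jez} has proved an analogue for complex projective groups, and he too counts representations by inducing primitive ones. The space-like lower bound is essentially that of \cite[\S5.3]{CKV}, and the proof of Theorem~\ref{thm:B} follows the inductive scheme of \cite{Palfy,Wolf}. Theorems~\ref{thm:A}--\ref{thm:C} depend on the classification of finite simple groups.

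\medskip
\noindent\textit{Notation.}
Subgroups of profinite groups are closed, and homomorphisms and modules are continuous. For a finite vector space $W$, both $\GL(W)$ and $\dim W$ refer to the prime field. A quantity is \emph{quasi-polynomial} in $x\ge1$ if it is at most $\exp(C(1+\log x)^C)$ for some constant $C$. If $y,z\ge1$ are quasi-polynomial in $x$, then so are $yz$ and $y^{\log z}$. The largest normal $\CC$-subgroup of a finite group $P$ is $R(P)$; note that $R(P/R(P))=1$. We abbreviate $F=F_r^{\CC}$ and $c=c(\CC)$. References to \cite{CKV} follow the arXiv version.

\section{Simple modules and a lower bound}

For a profinite group $G$, put
\[
\xi_G(s)=\sum_V\frac{|V|^{1-s}}{|\End_G(V)|},
\]
where $V$ runs over the isomorphism classes of finite simple $G$-modules.

\begin{lem}
For real $s\ge1$ we have $\xi_G(s)\le\log\zeta_G(s)\le4\xi_G(s)$. Thus $a(G)$ is the abscissa of convergence of $\xi_G$.
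\end{lem}
\begin{proof}
Let $\End_G(V)=\F_q$ with $q=p^j$, and let $|V|=q^n$. For each $i\ge1$, the module $V$ gives $j$ Galois conjugate absolutely irreducible representations of dimension $n$ over $\F_{q^i}$. Every absolutely irreducible representation arises exactly once in this way. So $V$ contributes $\sum_i i^{-1}q^{-ins}|\mathbb{P}^{n-1}(\F_{q^i})|$ to $\log\zeta_G(s)$. With $w=q^{n(1-s)-1}\le1/2$, this lies between $w$ and $2\sum_iw^i\le4w$.
\end{proof}

Let $\mu$ be the supremum of $|T|^{1/(d-1)}$ over the transitive permutation groups $T\in\CC$ of degree $d\ge2$. We will see in Section~\ref{sec:constant} that this agrees with the notation of Theorem~\ref{thm:B}.

\begin{lem}\label{lem:mu}
Suppose that $c<\infty$.
\begin{enumerate}[(i)]
\item If $1\ne G\le\GL(V)$ is a completely reducible $\CC$-group, then $\mu|G|\le|V|^c$.
\item We have $\mu\le3^c$. In particular, $\CC$ contains only finitely many alternating groups.
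\item If $2,3\in\pi$, then $c\ge c_{sol}>2$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) As $G$ embeds in the product of its images on the simple summands of $V$, we may assume that $G$ is irreducible. Let $T\in\CC$ be transitive of degree $d$. The group $G\wr T\wr\dots\wr T$, with $j$ copies of $T$, lies in $\CC$ and is irreducible on $V^{d^j}$. Hence $|G|^{d^j}|T|^{(d^j-1)/(d-1)}\le|V|^{cd^j}$. Take $d^j$-th roots and let $j\to\infty$.

(ii) We show $|T|\le3^{c(d-1)}$ by induction on $d$. Suppose that $T$ permutes $t$ blocks, $1<t<d$, with kernel $K$. Then $K\in\CC$ has at least $t$ orbits. Induction gives $|K|\le3^{c(d-t)}$ and $|T/K|\le3^{c(t-1)}$. If $T$ is primitive, then $O_\ell(T)=1$ for some $\ell\in\{2,3\}$. So $T$ is faithful on the sum of the non-trivial composition factors of the permutation module $\F_\ell^d$. This sum has dimension at most $d-1$, and (i) applies.

(iii) Both $\GL(2,3)$ and $\Sym(4)$ lie in $\CC$, so $9^c\ge48\cdot24^{1/3}=9^{c_{sol}}$.
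\end{proof}

For $\pi\neq\emptyset$ the next result is in \cite[\S5.3]{CKV}. A small change in the argument covers all classes.

\begin{prop}\label{prop:lower}
We have $a(F)\ge c(r-1)+1$.
\end{prop}
\begin{proof}
Fix an irreducible $\CC$-group $1\ne S\le\GL(U)$. An open normal subgroup $N$ of index $k$ in $F$ is free pro-$\CC$ of rank $k(r-1)+1$ by \cite[Theorem~3.6.2]{RZ}. In particular $N\ne1$, so $k$ can be taken arbitrarily large. There are $(1-o(1))|S|^{k(r-1)+1}$ epimorphisms $\phi\colon N\to S$ as $k\to\infty$. Each makes $U$ into a simple $N$-module $U_\phi$.

Suppose that $U_\phi$ is invariant under some $g\in F\setminus N$. Then there is $\alpha\in\GL(U)$ with $\phi(x^g)=\phi(x)^\alpha$ for all $x\in N$. The group $\langle N,g\rangle$ has index at most $k/2$, so it is generated by $g$ and at most $k(r-1)/2+1$ elements $y_i\in N$. If $gN$ has order $m$, then $N$ is generated by $g^m$ and the conjugates of the $y_i$ under powers of $g$. Thus $\phi$ is determined by $\alpha$, $\phi(g^m)$ and the $\phi(y_i)$. Letting $g$ run over a transversal, we find at most $k|\GL(U)||S|^{k(r-1)/2+2}$ such $\phi$.

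For every other $\phi$, the module $\Ind_N^FU_\phi$ is simple with endomorphism ring $\End_S(U)$. At most $k|\GL(U)|$ of these $\phi$ give the same induced module. So $\xi_F(s)\gg k^{-1}|S|^{k(r-1)}|U|^{k(1-s)}$ for arbitrarily large $k$. This is unbounded if $s-1<(r-1)\log|S|/\log|U|$.
\end{proof}

This proves Theorems~\ref{thm:A} and~\ref{thm:C} when $c=\infty$.

\section{Permutation groups and open subgroups}

In this section $c<\infty$, and constants may depend on $\CC$ and $r$. Since $\CC$ need not be subgroup-closed, open subgroups of $F$ need not be pro-$\CC$. The following lemma limits this failure.

\begin{lem}\label{lem:radical}
If $G\in\CC$ and $H\le G$ has index $k$, then $|H:R(H)|$ is quasi-polynomial in $k$.
\end{lem}
\begin{proof}
Let $(G_i)$ be a chief series of $G$. Let $Y_i$ be the image of $H\cap G_i$ in $G_i/G_{i-1}$, and let $k_i$ be its index, so that $\prod k_i=k$. If $G_i/G_{i-1}$ is non-abelian, call one of its simple direct factors \emph{deficient} if it is not contained in $Y_i$. Let $B_i$ be the product of the deficient factors. It is normalised by $H$. The other factors generate the core of $Y_i$, so $B_i$ acts faithfully and transitively on the $k_i$ cosets of $Y_i$.

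Choose a minimal set of factors of $B_i$ whose product is transitive. If we multiply them together one at a time, each step at least doubles the length of the orbit of a fixed coset. So the set has at most $\log_2k_i$ members. The product of the remaining factors of $B_i$ centralises a transitive group, and therefore has order at most $k_i$. Summing over $i$, there are $b\le2\log_2k$ deficient factors in all.

Each deficient factor $S$ has a primitive action of degree at most $k$. By \cite[Theorem~1.1]{Maroti}, either $S$ is an alternating or Mathieu group, or $|S|\le k^{1+\log_2k}$. In view of Lemma~\ref{lem:mu}(ii), $|S|$ is quasi-polynomial in $k$. The kernel $H^\circ$ of $H\to\prod_i\Aut(B_i)$ has index at most $b!\prod_S|\Aut(S)|$, which is again quasi-polynomial.

It remains to see that $H^\circ\in\CC$. Consider the image of $H^\circ\cap G_i$ in $G_i/G_{i-1}$. If the chief factor is abelian, this image is an abelian $\pi$-group. Otherwise it centralises $B_i$, so it lies in the product of the non-deficient factors. Being normal in $Y_i$, it is the product of some of these factors. In both cases it belongs to $\CC$.
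\end{proof}

\begin{prop}\label{prop:epi}
There is an increasing quasi-polynomial function $\kappa$ with the following properties.
\begin{enumerate}[(i)]
\item Let $H\le F$ be open of index $k$, and let $P$ be a finite quotient of $H$. Then $|P:R(P)|\le\kappa(k)$. Up to inner automorphisms of $P$, the number of epimorphisms $H\to P$ is at most
\[
\kappa(k)\,|R(P)|^{k(r-1)}\,|Z(P)|_\pi .
\]
\item The group $F$ has at most $\kappa(k)\mu^{(k-1)(r-1)}$ open subgroups of index $k$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Put $R=R(P)$. The finitely many epimorphisms $H\to P/R$ factor through $\bar H=H/N$ for some open normal subgroup $N$ of $F$. They are trivial on $R(\bar H)$, because $R(P/R)=1$. By Lemma~\ref{lem:radical}, the order $M$ of $\bar H/R(\bar H)$ is quasi-polynomial in $k$. Hence $|P:R|\le M$, and there are at most $M^{\log_2M}$ epimorphisms $H\to P/R$.

Since $H$ is generated by $k(r-1)+1$ elements, each of these has at most $|R|^{k(r-1)+1}$ lifts to $P$. The group $P/Z(P)$ acts freely on the epimorphisms onto $P$, and
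\[
|R|\,|Z(P)|/|P|\le|R\cap Z(P)|\le|Z(P)|_\pi .
\]
This proves (i).

(ii) By Pyber and Shalev \cite{PS}, $\Sym(d)$ has $d^{O(\log d)}$ conjugacy classes of primitive subgroups. If $P$ is one of them, then $|Z(P)|\le d$. Also $R(P)$ is trivial or transitive, so $|R(P)|\le\mu^{d-1}$. By (i), an open subgroup of index $k'$ therefore has at most $\mu^{(d-1)k'(r-1)}$ maximal open subgroups of index $d$, up to a factor quasi-polynomial in $dk'$.

Every open subgroup of index $k$ ends a chain $F=H_0>\dots>H_l$ in which each term is maximal in the previous one. Here $l\le\log_2k$, and there are at most $k^{\log_2k}$ possible sequences of indices $k_i=|F:H_i|$. For each sequence we multiply the estimates above. The exponents of $\mu$ add up to $\sum_i(k_i-k_{i-1})(r-1)=(k-1)(r-1)$. Enlarging $\kappa$ gives (ii).
\end{proof}

\section{Linear groups}

A group $P\le\GL(W)$ is \emph{quasiprimitive} if it is irreducible and $W$ is homogeneous for every normal subgroup of $P$. Fix such a group, and let $p$ be the characteristic of $W$. Let $A$ be a maximal abelian normal subgroup of $P$. Let $L=L_1\cdots L_t$ be the product of the components of $P$, that is, of its subnormal quasisimple subgroups.

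\subsection{Structure}
The facts in this subsection are classical. Suppose that $N_0,\dots,N_m$ are pairwise commuting subgroups whose product $N$ is normal in $P$. Then $W$ is homogeneous for each $N_i$, with a faithful simple constituent $W_i$. Write $E_i=\End_{N_i}(W_i)$ and $|W_i|=|E_i|^{n_i}$. An absolutely simple constituent for $N$ is a tensor product of absolutely simple constituents for the $N_i$. Its field of definition $K$ therefore satisfies
\begin{equation}\label{eq:tensor}
E_i\hookrightarrow K\ \text{ for all }i,\qquad |W|\ge|K|^{n_0\cdots n_m}.
\end{equation}
We have $n_i\ge2$ if $N_i$ is non-abelian. In particular $2^t\le\dim W$.

Since $A$ is homogeneous, $E=\F_p[A]$ is a field, say of order $p^f$. So $A$ is cyclic, and $P/C_P(A)$ embeds in the Galois group of $E$. For $e=\prod\ell^{m_\ell}$, put
\[
h(e)=e^2\prod_\ell|\Sp(2m_\ell,\ell)|\le e^{2\log_2e+3}.
\]

\begin{lem}\label{lem:structure}
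Let $\Phi$ be the Fitting subgroup of $C_P(A)$. Then $Z(\Phi)=A$, and $\Phi/A$ is abelian of squarefree exponent and of square order $e^2$. Every prime divisor of $e$ divides $|A|$, and $|E|^e\le|W|$. The group $C_P(AL)/A$ embeds in $C_{\Aut(\Phi)}(A)$, which has order at most $h(e)$. Finally, $|\Out(L)|$ and $|P:AL|$ are quasi-polynomial in $\log_2|W|$.
\end{lem}
\begin{proof}
By the maximality of $A$, every abelian characteristic subgroup of $\Phi$ lies in $A$. So $Z(\Phi)=A$. Also $\Phi$ has class at most $2$, since in class $j\ge3$ the subgroup $\gamma_{j-1}(\Phi)$ is abelian and not central. Suppose that a Sylow $\ell$-subgroup of $\Phi$ had derived group of order $\ell^a$ with $a\ge2$. Then its $\ell^{a-1}$-th powers would generate a non-central abelian characteristic subgroup. So $|\Phi'|$ is squarefree, and commutation gives a non-degenerate alternating form on each Sylow subgroup of $\Phi/A$. The absolutely irreducible representations of $\Phi$ that are faithful on $A$ have degree $e$, whence $\dim_EW\ge e$.

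The group $C_{\Aut(\Phi)}(A)$ acts on $\Phi/A$ preserving the forms, with kernel $\Hom(\Phi/A,A)$. Its order is thus at most $h(e)$. The generalised Fitting subgroup of $C_P(A)$ is $\Phi L$, so $C_P(\Phi L)=Z(\Phi L)=A$. This gives the embedding, and hence $|P:AL|\le f\,h(e)\,|\Out(L)|$. Now $f,e,2^t\le\log_2|W|$ and $|\Out(L)|\le t!\prod_i|\Out(L_i/Z(L_i))|$. The last assertion follows because $|\Out(S)|=O(\log|S|)$ for non-abelian simple groups $S$; see \cite[\S5.1]{KL}.
\end{proof}

\subsection{Counting quasiprimitive groups}
We use three results from the literature.
\begin{enumerate}[(a)]
\item Suppose that a quasisimple subgroup of $\GL(d,p)$ is not of Lie type in characteristic $p$. Then it covers an alternating group of degree at most $\max(8,d+2)$, or its order is quasi-polynomial in $d$. This follows from the lower bounds for representation degrees in \cite{LaSe} and \cite[\S5.3]{KL}.
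\item Over $\overline{\F}_p$, a covering group of an alternating group has at most $d^{2.5}$ irreducible representations of degree at most $d$. A simple algebraic group has at most $d^{3.8}$ restricted ones \cite[Theorem~1.1]{GLT}.
\item The number of groups of order at most $M$ is quasi-polynomial in $M$ \cite{Pyber}.
\end{enumerate}

\begin{prop}\label{prop:count}
For every $\epsilon>0$, the number of conjugacy classes of quasiprimitive subgroups of $\GL(W)$ is $O_\epsilon(|W|^\epsilon)$.
\end{prop}
\begin{proof}
Call a quantity \emph{small} if it is quasi-polynomial in $\log_2|W|$. Small quantities are $O_\epsilon(|W|^\epsilon)$. Put $d=\dim W$ and $N=AL$, so that $Z(N)=A$ and $N'=L$. Choose a simple $\overline{\F}_pP$-submodule $\overline W$ of $W\otimes\overline{\F}_p$ and a simple $N$-submodule $U$ of $\overline W$. The isomorphism type of the pair $(P,\overline W)$ determines the conjugacy class of $P$. We count these pairs in three steps.

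\emph{The pair $(N,U)$.} The module $U$ is faithful, and $U=U_1\otimes\dots\otimes U_t$ with $U_i$ a simple $L_i$-module of dimension at most $d$. The group $A$ acts as the group of all scalars of order dividing $|A|$. So $(N,U)$ is determined by $|A|$ and the pairs $(L_i,U_i)$. As $|A|$ divides $|W|-1$, it can take $O_\epsilon(|W|^\epsilon)$ values.

The number of possible pairs $(L_i,U_i)$ is small. Outside Lie type in characteristic $p$, this follows from (a)--(c). Now let $L_i$ be of Lie type over $\F_{p^j}$; we may ignore the finitely many exceptional covers. Comparing Sylow $p$-subgroups shows that $j$ and the rank are at most $d^2$. By Steinberg's theorem \cite[\S5.4]{KL}, $U_i$ is a tensor product of at most $\log_2d$ Frobenius twists of non-trivial restricted modules. By (b) there are at most $jd^{3.8}$ choices for each factor. This proves the claim. As $t\le\log_2d$, the number of lists of pairs $(L_i,U_i)$ is small too.

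\emph{The extension.} The group $Q=P/N$ has small order by Lemma~\ref{lem:structure}. By (c), the number of choices for $Q$ is small. Elements of $P$ act on $A$ by powers of $x\mapsto x^p$. So the outer action $Q\to\Out(N)$ takes values in a fixed group of order at most $d\,|\Out(L)|$. As $Q$ is generated by at most $\log_2|Q|$ elements, the number of outer actions is small.

Each outer action belongs to at most $|H^2(Q,A)|$ equivalence classes of extensions \cite[IV.6.6]{Brown}. A Sylow subgroup $Q_\ell$ of order $\ell^m$ has a presentation with at most $m^2$ relators. So $H^2(Q_\ell,A)$ is a section of $A^{m^2}$ killed by $|Q_\ell|$. Since $A$ is cyclic, its order is at most $|Q_\ell|^{m^2}$. Restricting to Sylow subgroups, we get $|H^2(Q,A)|\le|Q|^{(\log_2|Q|)^2}$, which is small.

\emph{The module.} Finally, $\overline W$ is a quotient of $\Ind_N^PU$ of dimension at least $\dim U$. This leaves at most $|Q|$ choices.
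\end{proof}

\subsection{Small modules in defining characteristic}
The next lemma explains the entries of Table~\ref{tab}; compare \cite[Proposition~5.4.6]{KL}.

\begin{lem}\label{lem:minimal}
Let $X$ be a type in Table~\ref{tab}, let $q=p^j\ge4$, and let $L$ be the simply connected version of $X(q)$.
\begin{enumerate}[(i)]
\item There is a non-trivial simple $\F_pL$-module $W$ with $|W|\le q^{n_X}$ and $|\End_L(W)|=q^{u_X}$.
\item If $p\ge5$ and $y\ge1$, then every non-trivial simple $\F_pL$-module $W$ satisfies $|W|^y/|\End_L(W)|\ge q^{n_Xy-u_X}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\tau$ be the graph symmetry defining $X$, of order $u\in\{1,2,3\}$. By Steinberg's theorem, a simple $\overline{\F}_pL$-module has the form $M=\bigotimes_{i=0}^{j-1}M_i^{(p^i)}$ with unique restricted modules $M_i$. Extend the sequence $(M_i)$ to all $i\in\Z$ by $M_{i+j}=M_i^\tau$. Galois conjugation shifts this sequence. Let $f$ be its least period, a divisor of $uj$. The simple $\F_pL$-module $W$ corresponding to $M$ has $|\End_L(W)|=p^f$ and $\dim W=f\dim M$.

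For (i), let $M_1,\dots,M_{j-1}$ be trivial. Give $M_0$ the highest weight of the natural module if $X$ is classical, and that of a smallest non-trivial module in characteristic zero otherwise. Then $f=u_Xj$ and $\dim M\le n_X/u_X$.

For (ii), let $m$ be the least dimension of a non-trivial restricted module, and $m'$ that of a non-trivial $\tau$-invariant one. If $f\mid j$, then all $M_i$ are $\tau$-invariant, and at least $j/f$ of the tensor factors are non-trivial. So $\dim W\ge f(m')^{j/f}\ge jm'$. If $f\nmid j$, then $\gcd(f,j)=f/u$. The set of $i$ with $M_i$ non-trivial then has period $f/u$, so $\dim W\ge fm^{uj/f}\ge ujm$. In the two cases, $|W|^y/|\End_L(W)|$ is at least
\[
q^{m'y-1}\qquad\text{and}\qquad q^{umy-u},
\]
respectively. We read off $m$ and $m'$ for $p\ge5$ from \cite{Luebeck}. For untwisted types only the first case arises, and $m'=n_X$. For ${}^2\!D_l$ we have $m'=2l=n_X$ and $m>l$, so the first bound is the smaller. For the other twisted types, $m'\ge um=n_X$ and $u=u_X$, so the second bound is the smaller.
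\end{proof}

\section{Free pro-\texorpdfstring{$\CC$}{C} groups}

We now prove Theorem~\ref{thm:C}, and with it Theorem~\ref{thm:A}. By Proposition~\ref{prop:lower} we may assume that $c<\infty$.

\subsection{Reduction to bounded dimension}
Fix $s=c(r-1)+1+\eta$ with $\eta>0$. Let $\XX_k$ be a set of representatives for the conjugacy classes of non-trivial quasiprimitive groups $P\le\GL(W)$, over all $W$, that are quotients of an open subgroup of index $k$ in $F$. For such $P$ put
\[
\theta(P)=(\mu|R(P)|)^{r-1}|W|^{1-s},\qquad z(P)=\frac{|Z(P)|_\pi}{|\End_P(W)|}\le1 .
\]
We have $\mu|R(P)|\le|W|^c$. If $R(P)\ne1$ this is Lemma~\ref{lem:mu}(i), and otherwise it follows from Lemma~\ref{lem:mu}(ii) because $|W|\ge3$. Therefore
\begin{equation}\label{eq:theta}
\theta(P)\le|W|^{-\eta}.
\end{equation}
Let $\XX(D)$ consist of the members of $\XX_1\cup\dots\cup\XX_D$ with $\dim W\le D$. By Proposition~\ref{prop:count}, it has $p^{o(1)}$ members in characteristic $p$.

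\begin{prop}\label{prop:reduction}
There is an integer $D$ such that $\xi_F(s)$ converges provided that
\begin{equation}\label{eq:reduced}
\sum_{P\in\XX(D)}\theta(P)z(P)<\infty .
\end{equation}
\end{prop}
\begin{proof}
Write a non-trivial simple $F$-module as $V=\Ind_H^FW$ with $k=|F:H|$ as large as possible. By Clifford's theorem, the image $P$ of $H$ in $\GL(W)$ is quasiprimitive. It is non-trivial, since $V$ has no non-zero fixed vectors. Moreover $|V|=|W|^k$, and $\End_P(W)$ embeds in $\End_F(V)$. We count the subgroups $H$ by Proposition~\ref{prop:epi}(ii) and the modules $W$ by Proposition~\ref{prop:epi}(i). This gives
\[
\xi_F(s)\le\sum_pp^{-s}+\sum_{k\ge1}\kappa(k)^2\sum_{P\in\XX_k}\theta(P)^kz(P).
\]
We have $\kappa(k)^2=O(2^{k\eta/4})$, and $\XX_k$ has $O(p^{d\eta/2})$ members with $|W|=p^d$. By \eqref{eq:theta}, the terms with given $p$, $d$ and $k$ sum to $O(p^{-kd\eta/4})$. If $D>4/\eta$, the sum of these bounds over all $p$ and all $kd>D$ converges. In the remaining terms $k\le D$, $P\in\XX(D)$ and $\theta(P)^k\le\theta(P)$.
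\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
The lower bound is Proposition~\ref{prop:lower}. If $\End_P(W)=\F_q$, then $Z(P)\le\F_q^\times$, so \eqref{eq:theta} gives $\theta(P)z(P)\le(q-1)_\pi\,q^{-1-\eta}$. Each $q$ arises from $q^{o(1)}$ members of $\XX(D)$. Since $r^*(\Z_\pi,\F_q,1)=(q-1)_\pi$, condition \eqref{eq:reduced} holds when $1+\eta>a(\Z_\pi)$. This is the upper bound.

As in \cite[Lemma~2.1]{Kionke}, for any set of primes $\pi$ and any real $s>b\ge1$ we have
\begin{equation}\label{eq:euler}
\sum_q(q-1)_\pi^{\,b}\,q^{-s}\le\sum_{n\ge1}n_\pi^b\,n^{-s}\le\zeta(s)\prod_{\ell\in\pi}(1-\ell^{b-s})^{-1},
\end{equation}
where $\zeta$ is the Riemann zeta function. So $a(\Z_\pi)\le2$, and $a(\Z_\pi)=1$ if $\pi$ is finite.
\end{proof}

\subsection{Saturated classes}
In this subsection $\CC$ is saturated, so all finite sections of $F$ are $\pi$-groups.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:C}(ii)]
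Let $s$ exceed both $\gamma_\pi(r)$ and the right-hand side of \eqref{eq:main}. We verify \eqref{eq:reduced}. Each characteristic $p$ contributes finitely many terms, so we may assume that $p>\max(3,\kappa(D))$. Let $P\in\XX(D)$, and let $A$ be a maximal abelian normal subgroup. Let $L_1,\dots,L_m$ be those components of $P$ that are of Lie type in characteristic $p$. By (a), the other components have order bounded in terms of $D$. So Lemma~\ref{lem:structure} gives
\[
|P|\le p^{o(1)}|A|\,|L_1|\cdots|L_m|\qquad(p\to\infty).
\]

Suppose first that $m=0$. Let $\F_q$ be the subfield of $E=\F_p[A]$ centralised by $P$, and write $|E|=q^f$. Then $f=|P:C_P(A)|$ is a $\pi$-number, $|A|\le(q^f-1)_\pi$ and $|W|\ge q^f$. Also $Z(P)\le A$, whence $Z(P)\le\F_q^\times$, and $\F_q\subseteq\End_P(W)$. So $\theta(P)z(P)$ is at most $p^{o(1)}$ times the $(q,f)$-term of \eqref{eq:gamma}. Each pair $(q,f)$ arises $p^{o(1)}$ times. As $s>\gamma_\pi(r)$, these terms have a finite sum.

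Now suppose that $m\ge1$. We have $|P:R(P)|\le\kappa(D)<p$, and every non-trivial quotient of $L_i$ has order divisible by $p$. Hence $L_i$ is a subnormal subgroup of $R(P)$, and $L_i\in\CC$. As $|L_1|$ is divisible by $6$, Lemma~\ref{lem:mu}(iii) shows that $y=(s-1)/(r-1)$ satisfies $y>c>2$.

Apply \eqref{eq:tensor} with $N_0=A$ and $N_i=L_i$. Then $|A|\le|K|$ and $|W|\ge|K|^{n_1+\dots+n_m}$. Also $|L_i|\le|W_i|^c\le|K|^{n_iy}$. Write $L_1/Z(L_1)=X(q)$. Using Lemma~\ref{lem:minimal}(ii) in the last step, we get
\begin{align*}
\theta(P)^{1/(r-1)}&\le p^{o(1)}|K|\prod_{i=1}^m|L_i|\,|K|^{-n_iy}\le p^{o(1)}|L_1|\,|K|^{1-n_1y}\\
&\le p^{o(1)}|L_1|\,|E_1|\,|W_1|^{-y}\le q^{d_X-n_Xy+o(1)}.
\end{align*}
Only finitely many types $X$ appear, as $\dim W\le D$. Each pair $(X,q)$ arises $q^{o(1)}$ times, and $X(q)\in\CC$. A type that does not occur in $\CC$ gives finitely many terms. For a type that does occur we have $n_X(s-1)-d_X(r-1)>\delta_X$, so its terms have a finite sum.
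\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:C}(ii)]
Let $s>1$, and let $X$ occur in $\CC$. Take a large $q$ with $S=X(q)\in\CC$. Let $W$ be as in Lemma~\ref{lem:minimal}(i), let $L\le\GL(W)$ be the corresponding cover of $S$, and put $E=\End_L(W)$. Every prime divisor of $|E^\times|=q^{u_X}-1$ divides $|S|$, and so lies in $\pi$. A subgroup of $E^\times L$ that maps onto $E^\times L/E^\times\cong S$ has derived group $L$. It therefore belongs to $\CC$, is irreducible, and has endomorphism ring $E$.

The probability that two random elements generate $S$ tends to $1$ as $q\to\infty$ \cite{KaLu,LiSh}. So there are at least $\frac12|E^\times L|^r$ homomorphisms $F\to E^\times L$ whose image contains $L$. Two of them define isomorphic modules only if they are conjugate under $N_{\GL(W)}(L)/E^\times$. This group embeds in $\Aut(S)$, which has order $q^{\dim X+o(1)}$. The resulting modules thus contribute at least
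\[
q^{rd_X-\dim X-u_X+n_X(1-s)-o(1)}=q^{d_X(r-1)+n_X(1-s)-o(1)}
\]
to $\xi_F(s)$. Summing over $q$ gives $a(F)\ge1+(d_X(r-1)+\delta_X)/n_X$.

Given Proposition~\ref{prop:lower}, it remains to show that $a(F)\ge\gamma_\pi(r)$. For a pair $(q,f)$ in \eqref{eq:gamma}, let $E=\F_{q^f}$, and let $B\le E^\times$ have order $(q^f-1)_\pi$. If $\F_q[B]=\F_{q^{f'}}$, then the $(q,f)$-term is $q^{(f-f')(1-s)}$ times the $(q,f')$-term. So convergence is unaffected if we keep only the pairs with $\F_q[B]=E$.

Let $\sigma$ be the map $x\mapsto x^q$ on $E$. Send the free generators of $F$ to $b_1\sigma,b_2,\dots,b_r$, where $b_i\in B$ and $b_2$ generates $B$. Since $B\rtimes\langle\sigma\rangle$ is a soluble $\pi$-group, this defines $|B|^{r-1}\varphi(|B|)$ representations of $F$ on the $\F_q$-space $E$. They are absolutely irreducible, because $E$ and $\sigma$ generate $\End_{\F_q}(E)$. An isomorphism between two of them normalises $B$, so it has the form $x\sigma^i$ with $x\in E^\times$. Apart from applying $\sigma^i$, it fixes $b_2,\dots,b_r$ and multiplies $b_1$ by an element of $B$ of norm $1$. There are $|B|/(q-1)_\pi$ such elements. Hence
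\[
r^*(F,\F_q,f)\ge\frac{\varphi(|B|)}{f|B|}\,(q^f-1)_\pi^{\,r-1}(q-1)_\pi .
\]
The first factor is $(q^f)^{-o(1)}$. The definition of $\zeta_F$ now gives $a(F)\ge\gamma_\pi(r)$.
\end{proof}

The $(q,f)$-term of \eqref{eq:gamma} is at most $q^{f(r-s)}$, so $\gamma_\pi(r)\le r+1$. If $2,3\in\pi$, then $c(r-1)+1>2r-1\ge r+1$ by Lemma~\ref{lem:mu}(iii), and $\gamma_\pi(r)$ can be omitted. This completes the proof of Theorems~\ref{thm:C} and~\ref{thm:A}.

\begin{cor}\label{cor:larger}
Let $\CC$ contain all cyclic groups, and let $c<\infty$. Then $a(F_r^{\CC})<c(r-1)+3/2$ for all $r\ge2$, and $a(F_r^{\CC})=c(r-1)+1$ for all sufficiently large $r$.
\end{cor}
\begin{proof}
Let $X$ occur in $\CC$, and take $L\le\GL(W)$ as in the last proof. Its normaliser is soluble modulo $L$, so it lies in $\CC$. It contains $E^\times$ and induces all inner and diagonal automorphisms of $L$. Its order is therefore at least $(1-o(1))q^{d_X}$. As $\mu\ge2$, Lemma~\ref{lem:mu}(i) gives $c>d_X/n_X$. Since $d_X/n_X$ tends to infinity with the rank, only finitely many types occur. Both claims now follow from \eqref{eq:main} and $\delta_X/n_X\le1/2$.
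\end{proof}

\section{The space-like constant}\label{sec:constant}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first assertion follows from Lemma~\ref{lem:mu}(ii). Now let $c_0$ be as in the theorem. By \cite[Corollary~1.5]{Maroti}, a permutation group of degree $n$ without alternating composition factors of degree above $c_0\ge4$ has order at most $(c_0!)^{(n-1)/(c_0-1)}$. As $\Sym(c_0)\in\CC$, our two definitions of $\mu$ agree.

Let $c'$ be the claimed value of $c$. The normalisers in the statement lie in $\CC$, so $c\ge c'\ge c_{sol}$ by Lemma~\ref{lem:mu}(i). We may assume that $c'<\infty$. We first note that
\begin{equation}\label{eq:smallmu}
\mu\le2^{c'},\qquad6\mu\le4^{c'},\qquad48\mu\le9^{c'}.
\end{equation}
The last inequality holds by definition. For $c_0=4$ the others follow from $c'>2.24$ and $\mu<2.9$. For $c_0\ge5$, the fully deleted permutation module over $\F_2$ gives $\mu^{c_0}=\mu\cdot c_0!\le2^{c'(c_0-1)}$. So $\mu\le2^{c'}$ and $4^{c'}/\mu\ge\mu^{(c_0+1)/(c_0-1)}$. The last expression exceeds $6$: for $5\le c_0\le11$ by direct calculation, and for $c_0\ge12$ because $\mu>6$.

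We prove $\mu|P|\le|W|^{c'}$ for all irreducible $\CC$-groups $1\ne P\le\GL(W)$, by induction on $|W|$.

\smallskip
\emph{Case 1: $P$ is not quasiprimitive.} Some normal subgroup has $t\ge2$ homogeneous components. Let $N\ne1$ be the kernel of the action of $P$ on them. Then $W$ is a direct sum of at least $t$ non-trivial simple $N$-modules. Induction gives $|N|\le\mu^{-t}|W|^{c'}$, and $|P:N|\le\mu^{t-1}$.

\smallskip
\emph{Case 2: $P$ is quasiprimitive with components $L_1,\dots,L_t$, where $t\ge1$.} Apply \eqref{eq:tensor} with $N_0=C_P(L_1\cdots L_t)$ and $N_i=L_i$. The permutation group induced on the components has order at most $\mu^{t-1}$. An element of $P$ normalising $L_i$ preserves the isomorphism type of $W_i$, so it acts on $L_i$ as an element of $N_{\GL(W_i)}(L_i)/E_i^\times$. By the definition of $c'$,
\[
\mu|P|\le|N_0|\prod_{i=1}^t\frac{|W_i|^{c'}}{|E_i|-1}.
\]
If $N_0$ is non-abelian, then all $n_i\ge2$, and $\prod_{i=0}^t|W_i|\le|W|$. Induction gives $|N_0|\le|W_0|^{c'}$, as required. If $N_0$ is abelian, then $|N_0|\le|K|-1$. As $|K|$ is a power of $|E_1|$,
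\[
\frac{|K|-1}{|E_1|-1}\,|W_1|^{c'}\le\Bigl(\frac{|K|}{|E_1|}\Bigr)^2|E_1|^{n_1c'}\le|K|^{n_1c'}.
\]
So $\mu|P|\le|K|^{(n_1+\dots+n_t)c'}\le|W|^{c'}$.

\smallskip
\emph{Case 3: $P$ is quasiprimitive without components.} Use the notation of Lemma~\ref{lem:structure}, and put $q=|E|=p^f$. Then $|P|\le f(q-1)h(e)$ and $|W|\ge q^e$, and the prime divisors of $e$ divide $q-1$. We claim that
\begin{equation}\label{eq:symplectic}
|P|\le48\,(q^e/9)^2 .
\end{equation}
Since $f(q-1)\le\frac38q^2$, it suffices that $h(e)\le\frac32q^{2e-2}$. We have $h(1)=1$, $h(2)=24$ and $h(3)=216$. This settles $e\le3$, except for $(q,e)=(3,2)$. The bound $h(e)\le e^{2\log_2e+3}$ suffices if $q\ge5$ and $e\ge4$, if $q=4$ and $e\ge9$, or if $q=3$ and $e\ge16$.

This leaves $q=3$ and $e=2^m\in\{2,4,8\}$. Here $\Phi$ is extraspecial, and $\Out(\Phi)=\mathrm{O}^\pm(2m,2)$ has order at most $6$, $120$ or $51840$. So $|P|\le2e^2|\Out(\Phi)|$ is at most $48$, $3840$ or $6635520$, respectively, and \eqref{eq:symplectic} holds.

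If $|W|\ge9$, then \eqref{eq:smallmu} and \eqref{eq:symplectic} give $\mu|P|\le9^{c'}(|W|/9)^2\le|W|^{c'}$. If $|W|<9$, then $e=1$, and $|P|$ is at most $2,6,4,6,21$ for $|W|=3,4,5,7,8$, respectively. In each case the first two inequalities of \eqref{eq:smallmu}, together with $c'>2$, give the result.
\end{proof}

\begin{ex}\label{ex:time}
Fix $c_0\ge4$, $n\ge2$ and an infinite set $\mathcal S$ of primes. Let $\delta$ be the abscissa of $\sum_{p\in\mathcal S}p^{-s}$. Let $\mathfrak D$ be generated by the cyclic groups and $\Alt(c_0)$, and let $\CC$ be generated by $\mathfrak D$ and the groups $\PSL(n,p)$ with $p\in\mathcal S$.

Let $p$ be large, and let $L\le\GL(W)$ be an irreducible cover of $\PSL(n,p)$, with $\End_L(W)=\F_q$ and $|W|=q^m$. Its normaliser has order at most $2p^{n^2-1}q$. Either $q\ge p$ and $m\ge n$, or $m\ge(p-1)/2$ by \cite{LaSe}. Since $\GL(n,p)\in\CC$, Theorem~\ref{thm:B} shows that $c(\CC)\to\max(c(\mathfrak D),n)$ as $\min\mathcal S\to\infty$.

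Suppose that $n>c(\mathfrak D)$ and $\delta=1$. For fixed $r$ and large $\min\mathcal S$ we get
\[
a(F_r^{\CC})=n(r-1)+1+1/n,
\]
which lies strictly between the two bounds in \eqref{eq:old}.

If instead $c_0=4$, $n=2$ and $\min\mathcal S$ is large, then $c(\CC)=c_{sol}$ and
\[
a(F_r^{\CC})=1+\max\{c_{sol}(r-1),\ 2(r-1)+\delta/2\}.
\]
For $\delta=1$ this group is time-like when $r=2,3$ and space-like when $r\ge4$. As $\delta$ varies, $a(F_2^{\CC})$ takes every value in $[c_{sol}+1,7/2]$.
\end{ex}

\begin{rmk}
For the class generated by the cyclic groups and the alternating groups of degree at most $c_0$, the formula in \cite[\S5.9]{CKV} takes the supremum to be attained by $\Alt(c_0)$. This needs a correction when $c_0$ is odd. The group $\Sym(c_0-1)\le\GL(c_0-3,2)$ gives the ratio $\log_2(\mu^{c_0}/c_0)/(c_0-3)$. Since $\mu^2>c_0$, this exceeds the ratio $\log_2(\mu^{c_0})/(c_0-1)$ given by $\Sym(c_0)$.
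\end{rmk}

\section{Split extensions}

As in \cite{CKV}, we sort the simple modules of $K\rtimes Q$ by their restrictions to $K$. The improvement comes from tracking the fields of definition for $K$ and for $Q$ together.

\begin{proof}[Proof of Theorem~\ref{thm:D}(i)]
Let $G=K\rtimes Q$. We may assume that $a(K)$ and $a(Q)$ are finite. Fix $s_1>a(K)$ and $s_2>a(Q)$. Since $\zeta_Q$ converges slightly to the left of $s_2$, we have, uniformly in $q$ and $m$,
\begin{equation}\label{eq:Q}
r^*(Q,\F_q,m)\ll q^{m(s_2-1)+1}.
\end{equation}

We work over $\overline{\F}_p$. Let $q$ be a power of $p$, and let $\sigma$ denote the twisting of modules by $x\mapsto x^q$. A simple module is defined over $\F_{q^e}$ exactly when it is fixed by $\sigma^e$. Fix $n\ge1$ and a simple $K$-module $M$, and let $f$ be the length of its $\sigma$-orbit. Let $\mathcal V$ be the set of $\sigma$-invariant simple $G$-modules of dimension $n$ whose restriction to $K$ contains $M$. We claim that
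\begin{equation}\label{eq:claim}
|\mathcal V|\ll n^4q^{ns_2+1-f}.
\end{equation}

Assume that there is some $V\in\mathcal V$. Let $T$ be the stabiliser of $M$ in $Q$, and put $t=|Q:T|$. By Clifford's theorem, $V=\Ind_{KT}^GY$, where $Y$ is the $M$-isotypic component. The twist $\sigma$ permutes the $t$ conjugates of $M$ and commutes with the action of $Q$. So all its orbits on them have length $f$, and $f\mid t\mid n$.

\smallskip
\emph{Case 1: $f=n$.} Then $M$ is a linear character $\chi$, and its $Q$-conjugates are the $\chi^{q^i}$. So $T$ is normal in $Q$, and $Q/T$ is generated by an element $g$ with $\chi^g=\chi^q$. The module $V$ is determined by the character $\psi$ by which $T$ acts on the line $Y$. As $V$ is $\sigma$-invariant, $\psi$ lies in the group
\[
\Psi=\{\psi\in\Hom(T,\overline{\F}_p^\times):\psi^g=\psi^q\}.
\]
Every $\psi\in\Psi$ has $\psi(g^n)\in\F_q^\times$. Those with $\psi(g^n)=b^n$ for some $b\in\F_q^\times$ form a subgroup of index at most $n$.

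Take $\psi$ in this subgroup, and let $m\mid n$ be the length of its $\sigma$-orbit. Extend $\psi$ to a character $\tilde\psi$ of $\langle T,g^m\rangle$ by $\tilde\psi(g^m)=b^m$. Then $\tilde\psi^g=\tilde\psi^q$. So $\tilde\psi$ induces to a $\sigma$-invariant simple $Q$-module of dimension $m$, which determines $\psi$ up to $m$ choices. By \eqref{eq:Q},
\[
|\mathcal V|\le|\Psi|\le n\sum_{m\mid n}m\,r^*(Q,\F_q,m)\ll n^3q^{ns_2+1-n}.
\]

\smallskip
\emph{Case 2: $f\le n/2$.} For each $V\in\mathcal V$ choose a simple $Q$-submodule $N$. Suppose that distinct $V_1,\dots,V_j\in\mathcal V$ contain the same $N$. A diagonal copy of $N$ generates $\bigoplus V_i$ as a $G$-module, and hence as a $K$-module. So
\[
j\le\dim\Hom_K\Bigl(\bigoplus V_i,M\Bigr)\le\dim N\cdot\dim M\le n^2 .
\]
It is therefore enough to show that $O(n^2q^{ns_2+1-f})$ modules $N$ arise.

Let $e$ be the length of the $\sigma$-orbit of $N$. All twists of $N$ embed in $V$, so $e\dim N\le n$. By \eqref{eq:Q} over $\F_{q^e}$, there are $O(q^{n(s_2-1)+e})$ modules $N$ with given $e$ and given dimension. This deals with all $N$ for which $e\le n+1-f$.

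For the others $e>n/2$, so $N$ is a linear character $\lambda$. Each $\lambda^{q^i}$ embeds in $V|_Q=\Ind_T^QY$, so its restriction to $T$ embeds in $Y$. The $\sigma$-orbit of $\lambda|_T$ thus has length
\[
e'\le\dim Y\le n/f\le n+1-f.
\]
Given $e'$, the character $\lambda^{q^{e'}-1}$ is trivial on $T$, so it has at most $t\le n$ possible values. Each value comes from at most $r^*(Q,\F_{q^{e'}},1)\ll q^{n(s_2-1)+e'}$ characters $\lambda$. Summing over $e'$ proves \eqref{eq:claim}.

\smallskip
A finite simple $G$-module of order $q^n$ with endomorphism ring $\F_q$ is determined by a member of one of the sets $\mathcal V$. Let $U$ be the finite simple $K$-module corresponding to $M$. Then $|\End_K(U)|\le q^f$ and $|U|\le q^{f\dim M}\le q^n$. Each $U$ corresponds to at most $\log_2(q^n)$ modules $M$. For $\epsilon>0$, \eqref{eq:claim} therefore gives
\[
\xi_G(s_1+s_2+\epsilon)\ll\sum_U\frac{|U|^{1-s_1}}{|\End_K(U)|}\sum_{q,n}\bigl(\log_2(q^n)\bigr)^5q^{-n\epsilon},
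\]
where $q$ runs over the powers of the characteristic of $U$. The inner sum is $O_\epsilon\bigl(\sum_{j,n}2^{-jn\epsilon/2}\bigr)$, independently of $U$. As $\xi_K(s_1)$ converges, so does $\xi_G(s_1+s_2+\epsilon)$.
\end{proof}

\section{Finite extensions with maximal abscissae}

To prove Theorem~\ref{thm:D}(ii) we need primes $p$ for which the small prime factors of $p^m-1$ contribute little. An integer is \emph{$y$-smooth} if all its prime factors are at most $y$.

\begin{lem}\label{lem:rough}
Fix $m\ge1$ and $i\ge2$, and put $y=(\log x)^{2i}$. For all large $x$ there is a prime $p\in(x,2x]$ such that the largest $y$-smooth divisor of $p^m-1$ is at most $x^{1/i}$.
\end{lem}
\begin{proof}
If an integer $n\in(x,2x]$ fails this condition, then $n^m-1$ has a $y$-smooth divisor $e$ with $x^{1/i}<e\le x^{1/i}y\le x$. The congruence $n^m\equiv1\pmod e$ has at most $2m^{\omega(e)}=x^{o(1)}$ solutions modulo $e$, where $\omega(e)$ is the number of prime divisors of $e$. Put $\tau=1/(4i)$. By Rankin's trick, the number of failing integers is at most
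\[
x^{1+o(1)}\sum_e\frac1e\le x^{1-\tau/i+o(1)}\prod_{\ell\le y}(1-\ell^{\tau-1})^{-1}.
\]
The logarithm of the product is $O(y^\tau\log y)=o(\log x)$. So there are $o(x/\log x)$ failing integers, which is fewer than the number of primes in $(x,2x]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(ii)]
For $i\ge2$, apply Lemma~\ref{lem:rough} with $x=x_i$ to obtain a prime $p_i$. Let $N_i$ be the largest divisor of $p_i^m-1$ whose prime factors all exceed $(\log x_i)^{2i}$. Then $N_i=p_i^{m-o(1)}$ as $i\to\infty$. If the $x_i$ grow fast enough, the $N_i$ are pairwise coprime, and
\[
\sum_{\ell\mid N_i}\ell^{-1/i}\le\frac{m\log_2(2x_i)}{(\log x_i)^2}\le2^{-i},
\]
where $\ell$ runs over primes. So the set $\Pi$ of primes dividing some $N_i$ satisfies $\sum_{\ell\in\Pi}\ell^{-\epsilon}<\infty$ for every $\epsilon>0$.

Put $A=\prod_iC_{N_i}$, and let a generator of $C_m$ act on $C_{N_i}$ by $x\mapsto x^{p_i}$. We have $r^*(A^b,\F_q,1)\le(q-1)_\Pi^{\,b}$, so \eqref{eq:euler} gives $a(A^b)\le b$. The field of order $p_i^m$ contributes at least $N_i^bp_i^{-ms}/m$ to $\log\zeta_{A^b}(s)$. This is unbounded for $s<b$, so $a(A^b)=b$.

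Let $G=A^b\rtimes C_m$, and let $E$ be the field of order $p_i^m$. There are at least $\varphi(N_i)N_i^{b-1}$ epimorphisms from $C_{N_i}^b$ onto the subgroup of order $N_i$ in $E^\times$. Each makes $E$ into a $G$-module, on which the generator of $C_m$ acts as the Frobenius map. For large $i$ we have $N_i>p_i^{m/2}$, so this subgroup generates the field $E$. The module is then absolutely irreducible of dimension $m$ over $\F_{p_i}$. Its restriction to $A^b$ determines the epimorphism up to $m$ choices. These modules contribute at least
\[
p_i^{\,mb+m-1-ms-o(1)}
\]
to $\log\zeta_G(s)$, which is unbounded for $s<b+1-1/m$. Hence $a(G)\ge b+1-1/m$. The reverse inequality is the bound for open subgroups in \cite[Theorem~B(i)]{CKV}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brown} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{CKV} G.~Corob Cook, S.~Kionke and M.~Vannacci, \emph{Weil zeta functions of group representations over finite fields}, Selecta Math. (N.S.) 30 (2024); arXiv:2212.03748.

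\bibitem{GLT} R.~M. Guralnick, M.~Larsen and P.~H. Tiep, \emph{Representation growth in positive characteristic and conjugacy classes of maximal subgroups}, Duke Math. J. 161 (2012), 107--137.

\bibitem{JP} A.~Jaikin-Zapirain and L.~Pyber, \emph{Random generation of finite and profinite groups and group enumeration}, Ann. of Math. (2) 173 (2011), 769--814.

\bibitem{JK} M.~Jann and S.~Kionke, \emph{Primes represented by quadratic forms and the Weil abscissa of abelian profinite groups}, arXiv:2602.09797.

\bibitem{Jez} U.~Jezernik, \emph{Representation and abelianization growth, particularly along expanding sequences}, arXiv:2610.37399.

\bibitem{KaLu} W.~M. Kantor and A.~Lubotzky, \emph{The probability of generating a finite classical group}, Geom. Dedicata 36 (1990), 67--87.

\bibitem{Kionke} S.~Kionke, \emph{On the abscissae of Weil representation zeta functions for procyclic groups}, arXiv:2411.12848.

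\bibitem{KL} P.~Kleidman and M.~Liebeck, \emph{The subgroup structure of the finite classical groups}, London Math. Soc. Lecture Note Series 129, Cambridge University Press, 1990.

\bibitem{LaSe} V.~Landazuri and G.~M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra 32 (1974), 418--443.

\bibitem{LiSh} M.~W. Liebeck and A.~Shalev, \emph{The probability of generating a finite simple group}, Geom. Dedicata 56 (1995), 103--113.

\bibitem{Luebeck} F.~L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. 4 (2001), 135--169.

\bibitem{Maroti} A.~Mar\'oti, \emph{On the orders of primitive groups}, J. Algebra 258 (2002), 631--640.

\bibitem{Palfy} P.~P. P\'alfy, \emph{A polynomial bound for the orders of primitive solvable groups}, J. Algebra 77 (1982), 127--137.

\bibitem{Pyber} L.~Pyber, \emph{Enumerating finite groups of given order}, Ann. of Math. (2) 137 (1993), 203--220.

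\bibitem{PS} L.~Pyber and A.~Shalev, \emph{Asymptotic results for primitive permutation groups}, J. Algebra 188 (1997), 103--124.

\bibitem{RZ} L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\bibitem{Wolf} T.~R. Wolf, \emph{Solvable and nilpotent subgroups of $\GL(n,q^m)$}, Canad. J. Math. 34 (1982), 1097--1111.

\end{thebibliography}

\end{document}
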